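# Stationary determinism in detrended time series: the noise added by the maximum entropy method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the deterministic content of an observed time series survives detrending by the maximum entropy (all-poles, Yule–Walker) method. The record has $n$ points, and the number of poles $p\to\infty$ satisfies $p/n\to\kappa<\infty$. We prove that the trend is always removed and we determine the limit law of the treated series. It is the ideally whitened signal, attenuated, plus an independent Gaussian white noise. The attenuation and the noise level depend on $\kappa$ and on the position in the record, but not on the system. The noise vanishes if and only if $\kappa=0$, and its relative variance is $\kappa+o(\kappa)$ for small $\kappa$. A chaotic series therefore stays finite-dimensional under this treatment exactly when $p=o(n)$.

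## 1 Introduction

Most tests for determinism presuppose stationarity, so observed records are usually detrended before they are analysed. Gutiérrez [1] compared many treatments on 1356 monthly values of the earth's surface temperature, and concluded that improving stationarity and keeping determinism are conflicting aims. His diagnostics classified as noise all seven reported series whose treatment included maximum entropy detrending with 128 poles. The best results came from polynomials of low degree, combined with filtering. The evidence was comparative, and it did not show when the conflict occurs or how large it is.

Related work falls into two groups. The first concerns filters and attractors:

- A fixed finite filter generically preserves a delay embedding [2, 3]. Brock's residual theorem [4] makes a similar assertion for autoregressive residuals.
- Theiler and Eubank [5] nevertheless showed, through numerical experiments, that such "bleaching" obscures chaos.

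The second concerns fitted linear models:

- Classical consistency theory for autoregressions takes $p$ much smaller than $n$, for example $p^3/n\to0$ in [6]; see [7] for nonlinear processes. The first-order factor $1-p/n$ in the residual variance goes back to Akaike [8].
- For $p$ proportional to $n$, the eigenvalue distribution of the sample autocovariance matrix of a linear process converges [9]. This does not control the inverse matrix, on which the filter depends.
- In regression with independent Gaussian regressors and proportionally many parameters, the residuals acquire a Gaussian component [10]. That analysis needs regressors independent of the errors, whereas here both come from one orbit.

We know of no earlier limit law for Yule–Walker residuals with $p$ proportional to $n$, even for independent Gaussian data. We prove that the treated series $z_t$ has the local statistics of

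$$\alpha(t/n)\,e_t+\sigma\,\beta(t/n)\,G_t .$$

Here $e_t$ is the linear innovation of the signal, $\sigma^2$ is its variance, and $G_t$ is an independent standard Gaussian white noise. The profiles $\alpha$ and $\beta$ depend only on $\kappa$.

Section 2 describes the series and Section 3 the treatment. Section 4 develops four tools, and Section 5 states and proves the results. Sections 6 and 7 discuss them.

## 2 The observed time series and test time series

We write $\langle F\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}F(\omega)\,d\omega$, and regard power series in $\zeta$ as functions of $\omega$ through $\zeta=e^{i\omega}$. The record is

$$y_t=x_t+m_{n,t},\qquad 1\le t\le n.$$

Put $Y_n(\omega)=n^{-1/2}\sum_{t=1}^ny_te^{it\omega}$, and define $X_n$ and $M_n$ likewise. We make two assumptions.

**(H1)** The signal $x$ is real, strictly stationary and centred, with $\mathbb Ee^{c|x_0|}<\infty$ for some $c>0$. For every $k\ge2$,
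$$\sum_{t_2,\dots,t_k}|\mathrm{cum}(x_0,x_{t_2},\dots,x_{t_k})|<\infty.$$
The spectrum $f(\omega)=\sum_t\mathrm{cov}(x_0,x_t)e^{it\omega}$ has no zeros.

**(H2)** The trend is real and nonrandom. There is a fixed polynomial $q$, with constant term 1 and all zeros on the unit circle, such that $\langle|qM_n|^2\rangle\to0$.

With $q=1-\zeta$, (H2) covers $m_{n,t}=m(t/n)$ for continuous $m$. It also covers $o(\sqrt n)\,m(t/n)$ for $m$ of bounded variation. With $q=1-\zeta^{12}$, an annual cycle may be added to monthly data.

By the Wiener–Lévy theorem, $f=\sigma^2|b|^2$, where $b=\sum_{j\ge0}b_j\zeta^j$ and $1/b=\sum_{j\ge0}a_j\zeta^j$ have summable coefficients and $b_0=1$. The innovation

$$e_t=\sum_{j\ge0}a_jx_{t-j}$$

is uncorrelated, has variance $\sigma^2$, and satisfies (H1). Its values need not be independent.

Our test series are deterministic: $x_t=H(T^tv)$, with $v$ drawn from an invariant measure of a map $T$. For a Hölder observable $H$ and a Gibbs measure on a mixing Axiom A attractor, exponential mixing of cylinder sets [11] makes each cumulant decay exponentially in the largest time gap. Thus (H1) holds when $H$ is centred and $f>0$. A simpler example is $x_{t+1}=1-2x_t^2$ with the arcsine law, for which $e_t=x_t$.

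## 3 Linear statistics and the all-poles treatment

Call a polynomial *admissible of order $k$* if its degree is at most $k$ and its constant term is 1. For a weight $w\ge0$, let $F_k(w)$ be the minimum of $\langle w|A|^2\rangle$ over such polynomials $A$.

Let $I_n=|Y_n|^2$ be the periodogram, and let $\hat A=\sum_{j=0}^p\hat a_j\zeta^j$ attain $\hat\sigma^2=F_p(I_n)$. The $\hat a_j$ solve the usual Yule–Walker equations, with autocovariances $n^{-1}\sum_ty_ty_{t+h}$, and $\hat\sigma^2/|\hat A|^2$ is the maximum entropy spectrum. The treated series is

$$z_t=\sum_{j=0}^p\hat a_jy_{t-j},$$

where $y_t=0$ outside $[1,n]$. Every $A$ admissible of order $p$ satisfies

$$\langle I_n|A|^2\rangle=\hat\sigma^2+\langle I_n|A-\hat A|^2\rangle.\tag{1}$$

**Lemma 1.** For $w>0$ almost everywhere, $P>p$ and $\lambda>0$,

$$F_p(w)\ge F_P(w+\lambda)\exp\Big(-\frac P{P-p}\,\langle\log(1+\lambda/w)\rangle\Big).$$

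*Proof.* The $P\times P$ Toeplitz matrix of $w$ has determinant $\prod_{k<P}F_k(w)$. Its eigenvalues are $\mu_i=\langle w|v_i|^2\rangle$, where the $v_i$ are orthonormal polynomials with $\sum_i|v_i|^2=P$ on the circle. Jensen's inequality for the convex function $\log(1+\lambda/\mu)$ gives

$$\sum_{k<P}\log\frac{F_k(w+\lambda)}{F_k(w)}=\sum_i\log(1+\lambda/\mu_i)\le P\,\langle\log(1+\lambda/w)\rangle .$$

All terms on the left are nonnegative. Those with $k\ge p$ are at least $\log(F_P(w+\lambda)/F_p(w))$. ∎

We use the product formula for cumulants [12, Theorem 2.3.2]. It states that a joint cumulant of products is a sum over those partitions of the factors that connect all the products. Each partition contributes the product of the cumulants of its blocks. For centred variables, only blocks of size at least two occur.

**Lemma 2.** Let $v$ be $x$ or $e$. For every finite $k$,

$$\Big\|\sum c_tv_t\Big\|_k\le C_k\|c\|_2,\qquad\Big\|\sum K_{tt'}(v_tv_{t'}-\mathbb Ev_tv_{t'})\Big\|_k\le C_k\|K\|_{HS}.$$

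*Proof.* Expand a cumulant of order $l\ge2$ of either form. In each block, write the times as a base point plus offsets. The cumulants are summable over the offsets. For fixed offsets, connectedness makes every base point occur in at least two of the $l$ coefficients. Repeated use of Cauchy–Schwarz bounds the sum over base points by $\|c\|_2^l$ or $\|K\|_{HS}^l$. The moment bounds follow. ∎

## 4 Methods to follow the treatment in long time series

In all proofs we rescale so that $\sigma=1$.

### 1- The limiting extremal problem

Let $d\mathbb B$ be standard complex white noise on $[0,1]$, and put $\xi_\phi=\int\phi\,d\mathbb B$ and $\xi=\xi_1$. Multiplying $d\mathbb B(u)$ by $e^{ius}$ defines a measure-preserving flow. We write $V(s)$ for the translate of a random variable $V$ under it. Thus $\xi(s)=\int_0^1e^{ius}d\mathbb B(u)$, and $W(s)=|\xi(s)|^2$ models the periodogram at frequency spacing $1/n$. The Wiener chaos expansion [13] shows that the flow has absolutely continuous spectrum on the centred variables.

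For $\psi\in C_c^\infty(\mathbb R)$, write $\psi(u)=\int\phi(s)e^{ius}ds$ and set $\psi(D)V=\int\phi(s)V(s)\,ds$. We say that $V\in L^1$ has *spectrum in* a closed set if $\psi(D)V=0$ for all $\psi$ supported outside that set. For $V\in L^1$, as $\epsilon\to0$,

$$\psi\big((D-u_0)/\epsilon\big)V\to\psi(0)\,1_{\{u_0=0\}}\,\mathbb EV\quad\text{in }L^1.\tag{2}$$

This follows from the spectral theorem for $V\in L^2$, and in general by density. Fix $\chi\in C_c^\infty(-3,3)$ equal to 1 on $[-2,2]$.

A *monomial* is a finite product $\prod_iW(s_i)$. Let $\mathcal W$ be the $\sigma$-field generated by the $W(s)$. Since $W$ has an exponential moment, monomials span a dense subspace of $L^r(\mathcal W)$ for every $r<\infty$.

For an open set $J\not\ni0$, let $\mathcal N(J)$ be the span of the variables $\psi(D)\prod_iW(s_i)$ with $\psi\in C_c^\infty(J)$. Let $\mathcal L$ be the Hilbert space of $\mathcal W$-measurable variables with norm $\|B\|_W=(\mathbb EW|B|^2)^{1/2}$. Let $\mathcal H_\kappa$ be the closure in $\mathcal L$ of $\mathcal N((0,\kappa))$, with $\mathcal H_0=\{0\}$. If $B_\kappa$ is the projection of 1 on $\mathcal H_\kappa$, define

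$$Z=\xi\,(1-B_\kappa),\qquad\rho(\kappa)=\mathbb E|Z|^2=\min_{B\in\mathcal H_\kappa}\|1-B\|_W^2 .$$

For $A\in\mathcal L$, the variable $\xi A$ is centred, by phase symmetry. Write it as $\xi_{\alpha_A}$ plus a remainder orthogonal to all $\xi_\phi$. Let $\beta_A^2$ be the spectral density of the remainder, with $\beta_A\ge0$. Spectral density matrices are positive semidefinite, so

$$\|\alpha_A-\alpha_{A'}\|_2^2+\|\beta_A-\beta_{A'}\|_2^2\le\|A-A'\|_W^2.\tag{3}$$

The profiles $\alpha$ and $\beta$ are defined as those of $A=1-B_\kappa$.

The weight $W$ is not bounded below, and $\mathbb E(1/W)=\infty$. The next two lemmas overcome this.

**Lemma 3.** Let $\kappa>0$ and $A\in\mathbb C+\mathcal N((0,\kappa))$.

(i) $\|A\|_1\le C_\kappa\|A\|_W$.

(ii) Given $1\le r<2$ and $\epsilon>0$, we have $\|A\|_r\le(1+\epsilon)\|A\|_W$ once $\kappa$ is small enough.

*Proof.* The derivative $A'$ is obtained from the multiplier $iu\chi(u/\kappa)$, so $\|A'\|_r\le c\kappa\|A\|_r$. Put $\overline W=N^{-1}\sum_{j=0}^{N-1}W(j\delta)$. The triangle inequality with weights proportional to $W(j\delta)$ gives

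$$|A|\le\overline W^{-1/2}\Big(\frac1N\sum_{j=0}^{N-1}W(j\delta)|A(j\delta)|^2\Big)^{1/2}+\int_0^{N\delta}|A'(s)|\,ds .$$

By Hölder's inequality and stationarity,

$$(1-c\kappa N\delta)\,\|A\|_r\le\big\|\overline W^{-1/2}\big\|_{2r/(2-r)}\,\|A\|_W .$$

For (i), take $r=1$, $N=2$ and $\delta$ small. The vector $(\xi(0),\xi(\delta))$ is a nondegenerate Gaussian in $\mathbb C^2$, so $\mathbb E\overline W^{-1}<\infty$.

For (ii), take $\delta=2\pi$. The $W(j\delta)$ are then independent standard exponentials, and every fixed negative moment of $\overline W$ tends to 1 as $N\to\infty$. Choose $N$ large and then $\kappa$ small. ∎

**Lemma 4.** For $\kappa>0$, the space $\mathcal H_\kappa$ consists exactly of the centred $B\in\mathcal L\cap L^1$ with spectrum in $[0,\kappa]$.

*Proof.* Elements of $\mathcal H_\kappa$ have these properties by Lemma 3(i). Conversely, take such a $B$, and take $V\in\mathcal L$ orthogonal to $\mathcal H_\kappa$. Put $U=WV$. Then $B\bar U\in L^1$, and we must show that $\mathbb EB\bar U=0$.

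By Hölder's inequality, $U\in L^{3/2}$. The adjoint of $\psi(D)$ is $\bar\psi(D)$, and monomials span a dense subspace of $L^3(\mathcal W)$. Hence the spectrum of $U$ avoids $(0,\kappa)$.

For small $\epsilon$, put $B^0=\chi(D/\epsilon)B$ and $B^1=\chi((D-\kappa)/\epsilon)B$, and define $U^0,U^1$ likewise. Then $B-B^0-B^1$ has spectrum in $[2\epsilon,\kappa-2\epsilon]$, and the spectrum of $U-U^0-U^1$ avoids $(-2\epsilon,\kappa+2\epsilon)$.

Almost all paths of these variables are tempered distributions with the corresponding Fourier supports. Let $g$ be a Schwartz function with integral 1 and Fourier support in $[-1,1]$. Multiplication by $g(\epsilon s)$ widens a Fourier support by at most $\epsilon$, and turns a band-limited path into a Schwartz function. Terms with disjoint Fourier supports drop out, so almost surely

$$\epsilon\int g(\epsilon s)\,B(s)\overline{U(s)}\,ds=\epsilon\int g(\epsilon s)\,(B^0+B^1)(s)\,\overline{(U^0+U^1)(s)}\,ds .$$

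By (2), the left side tends to $\mathbb EB\bar U$ in $L^1$. The modulus of the right side is at most

$$\sup_s\frac{|B^0(s)|+|B^1(s)|}{(1+\epsilon|s|)^2}\;\cdot\;\epsilon\int(1+\epsilon|s|)^2\,|g(\epsilon s)|\,|(U^0+U^1)(s)|\,ds .$$

The second factor has bounded mean. Each $B^i$ is reproduced by convolution with a kernel bounded by $C\epsilon(1+\epsilon|s|)^{-2}$. The first factor is therefore at most

$$C\epsilon\int(1+\epsilon|s|)^{-2}\big(|B^0(s)|+|B^1(s)|\big)\,ds .$$

Its mean tends to zero by (2), because $B$ is centred. Thus the right side tends to zero in probability. ∎

**Proposition 5.**

(a) The function $\rho$ is positive, continuous and nonincreasing on $[0,\infty)$, and $\rho=\int_0^1\alpha$.

(b) For every $\kappa>0$, we have $\rho(\kappa)<1$ and $\int_0^1\beta^2>0$.

(c) As $\kappa\to0$,
$$\rho(\kappa)=1-\kappa+o(\kappa),\qquad\int_0^1|\alpha-1|^2+\int_0^1(\beta-\sqrt\kappa)^2=o(\kappa).$$

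*Proof.* Positivity follows from $1=\mathbb E(1-B)\le C_\kappa\|1-B\|_W$. Since $Z\perp\xi B_\kappa$, we have $\rho=\mathbb EZ\bar\xi=\int_0^1\alpha$.

The spaces $\mathcal H_\kappa$ increase with $\kappa$. For $\kappa>0$, the union of those with smaller index is dense in $\mathcal H_\kappa$ by definition. The intersection of those with larger index equals $\mathcal H_\kappa$ by Lemma 4. This gives continuity at $\kappa>0$. Continuity at 0, and the bound $\rho<1$, will follow from (c).

For $0<\eta\le\min(\kappa,1)$, let $\Gamma_\eta$ be the spectral projection of $W$ on $(0,\eta)$:

$$\Gamma_\eta=\iint k(u,w)\,d\mathbb B(u)\,\overline{d\mathbb B(w)},\qquad k(u,w)=1_{\{0<u-w<\eta\}} .$$

It lies in the second Wiener chaos and satisfies $\|\Gamma_\eta\|_2^2\le\eta$. By Lemma 4 it belongs to $\mathcal H_\kappa$.

By Wick's formula, $\xi\Gamma_\eta$ is $\xi_{\min(u,\eta)}$ plus a triple integral. The spectral measure of the triple integral is the image, under $(u,v,w)\mapsto u+v-w$, of

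$$[k(u,w)+k(u,w)k(v,w)]\,du\,dv\,dw\quad\text{on }[0,1]^3.$$

The first term gives the density $\int_0^\eta(1-l)1_{[l,1+l]}\,dl$, and the second has mass at most $\eta^2$. The total density $\gamma_\eta^2$ is therefore supported in $[0,1+\eta]$, and

$$\int\big|\gamma_\eta^2-\eta1_{[0,1]}\big|\le3\eta^2.\tag{4}$$

For (b), the relation $Z\perp\xi\Gamma_\eta$ yields

$$\Big|\int_0^1\alpha(u)\min(u,\eta)\,du\Big|\le\int\beta\,\gamma_\eta .$$

As $\eta\to0$, the left side is $\eta(\rho+o(1))$. If $\beta$ vanished on $[0,1]$, then by (4) the right side would be at most $\sqrt3\,\eta\,(\int_1^{1+\eta}\beta^2)^{1/2}=o(\eta)$. This contradicts $\rho>0$.

For (c), the same expansion gives

$$\|1-\Gamma_\kappa\|_W^2=\int_0^1(1-\min(u,\kappa))^2du+\int\gamma_\kappa^2=1-\kappa+O(\kappa^2).$$

In the other direction, let $1<r<2$ have conjugate exponent $r'$. Hypercontractivity on the second chaos [13, Chapter 5] gives $\|\Gamma_\kappa\|_{r'}\le(r'-1)\sqrt\kappa$. For $B\in\mathcal N((0,\kappa))$ and small $\kappa$, Lemma 3(ii) then gives

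$$|\mathbb EW\bar B|=|\mathbb E\Gamma_\kappa\bar B|\le(r'-1)(1+\epsilon)\sqrt\kappa\,\|B\|_W .$$

The supremum of $|\mathbb EW\bar B|/\|B\|_W$ is $\sqrt{1-\rho}$. Taking $r$ near 2 and $\epsilon$ small proves $\rho=1-\kappa+o(\kappa)$. By Pythagoras, $\|B_\kappa-\Gamma_\kappa\|_W^2=o(\kappa)$. Now (3) and (4) give the assertion about the profiles. ∎

### 2- Local averages of the periodogram

Put $\xi_n(\omega)=n^{-1/2}\sum_{t=1}^ne_te^{it\omega}$ and $W_n=|\xi_n|^2$. A *local variable* $V$ is a constant plus a finite sum of terms $\psi(D)\prod_iW(s_i)$. Fix such an expression, and define $V_n(\omega)$ by replacing every $W(s)$ with $W_n(\omega+s/n)$.

Then $V_n$ is a trigonometric polynomial, and $\psi(D)$ multiplies the coefficient of $e^{ih\omega}$ by $\psi(h/n)$. In particular, if $A=1-B$ with $B\in\mathcal N((0,\kappa))$, then $A_n$ is admissible of order $\lfloor\kappa''n\rfloor$ for some fixed $\kappa''<\kappa$.

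**Lemma 6.** Let $V,V'$ be local. Every moment of $\xi_n(\omega)$ and of $V_n(\omega)$ is bounded uniformly in $n$ and $\omega$. For $s\in\mathbb R$ and $\lambda>0$, in $L^1$,

$$\big\langle(\xi_nV_n)(\cdot+s/n)\,\overline{\xi_nV_n'}\big\rangle\to\mathbb E\big[(\xi V)(s)\,\overline{\xi V'}\big],\qquad\Big\langle\frac{|V_n|^2}{W_n+\lambda}\Big\rangle\to\mathbb E\frac{|V|^2}{W+\lambda}.$$

*Proof.* The moment bounds follow from Lemma 2. Joint cumulants of order $l\ge3$ of values of $\xi_n$ and $\bar\xi_n$ are $O(n^{1-l/2})$, and the covariances are geometric sums. Hence, for almost every $(\omega,\omega')$, the processes $\xi_n(\omega+s/n)$ and $\xi_n(\omega'+s/n)$ converge in finite-dimensional law to two independent copies of $\xi(s)$.

Let $\Theta$ be a continuous function, of polynomial growth, of finitely many values of such a process. By dominated convergence, the first two moments of its average over $\omega$ converge, and the limiting variance is zero. Both averages in the lemma are integrals of averages of this kind against integrable kernels. Dominated convergence finishes the proof. ∎

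We may restrict attention to real filters. Taking real parts of the coefficients of $B_n$ corresponds to averaging each term $\psi(D)\prod W(s_i)$ with $\bar\psi(D)\prod W(-s_i)$. This operation does not increase $\langle|(1-B_n)\xi_n|^2\rangle$, because $e$ is real. By Lemma 6 it does not increase $\|1-B\|_W$ either.

### 3- Cumulants of the filtered series

Fix an embedding dimension $d$. Write $\mathbf e_t=(e_{t-d+1},\dots,e_t)$, and similarly for other series. Let $\mathbf G$ be a standard Gaussian vector in $\mathbb R^d$, independent of $e$.

**Lemma 7.** Let $A=1-B$ with $B\in\mathcal N((0,\kappa))$, and suppose that $A_n$ has real coefficients. Define $\tilde z$ by $A_n\xi_n=n^{-1/2}\sum_t\tilde z_te^{it\omega}$. Then $\alpha_A$ is real, and for bounded continuous $\Psi$, in probability,

$$\frac1n\sum_{t=d}^n\Psi(t/n,\mathbf e_t,\tilde{\mathbf z}_t)\to\int_0^1\mathbb E\,\Psi\big(u,\mathbf e_0,\alpha_A(u)\mathbf e_0+\beta_A(u)\mathbf G\big)\,du .$$

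*Proof.* We count solutions of linear equations, in the spirit of the moment method for random Toeplitz matrices [14, 9]. Expanding the monomials writes $\tilde z_t$ as a finite sum of terms

$$n^{-k}\sum\Phi(r/n)\,e_{r_0}e_{r_1}\cdots e_{r_{2k}},\qquad r_0+\dots+r_k-r_{k+1}-\dots-r_{2k}=t .$$

The sum is over $r\in\{1,\dots,n\}^{2k+1}$ obeying the constraint, and $\Phi$ is smooth, real and independent of $n$. For $1\le t\le n$, the variable $e_t$ is itself such a term, with $k=0$.

Consider the joint cumulant of $l$ terms, with times $t_v$ and parameters $k_v$. Call the terms *vertices* and their factors *legs*. Each leg has the sign that it carries in the constraint.

Fix a connected partition $\pi$ of the legs into blocks of size at least two. Form the matrix whose $(v,J)$ entry is the sum of the signs of the legs of vertex $v$ in block $J$. Every row has sum 1. Let $\nu$ be the rank.

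For fixed offsets within the blocks, at most $n^{|\pi|-\nu}$ choices of base points satisfy the constraints. Since $\sum_J|J|=l+2\sum_vk_v$, the partition contributes $O(n^{\theta})$, where

$$\theta=|\pi|-\nu-\sum_vk_v=\tfrac12\Big(l-2\nu-\sum_J(|J|-2)\Big).$$

Choose columns $J_1,\dots,J_\nu$ that form a basis of the column space. No row vanishes on all of them, so

$$l\le\sum_i|J_i|\le2\nu+\sum_J(|J|-2).$$

Thus $\theta\le0$, and only the case of equality survives.

In that case the legs of $J_1,\dots,J_\nu$ lie in distinct vertices, one in each vertex, and all other blocks are pairs. The column of a pair has at most two nonzero entries and is a combination of the basis columns. It is therefore either zero or a multiple of a basis column with $|J_i|=2$. A zero column joins opposite signs within one vertex. Connectedness now forces $\nu=1$.

The indices in a pair must be equal, since $e$ is uncorrelated. There are three cases.

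- If $l=1$, nothing survives, because $|J_1|\ge2$.
- If $l\ge3$, or if $l=2$ and one vertex is an $e_t$, each vertex sends one leg to $J_1$ and pairs the rest internally. That leg has index $t_v$. The internal sums factor over the vertices and are Riemann sums.
- If $l=2$, the two rows are proportional and have the same sum, so they are equal. This forces $t_1=t_2$. What remains is a Riemann sum over a slice of a cube.

Consequently there are bounded, piecewise continuous real functions $\tilde\alpha$ and $\tilde v$, continuous on $(0,1]$, such that uniformly in the times

$$\mathbb E\tilde z_t=o(1),\qquad\mathrm{cov}(\tilde z_t,\tilde z_{t'})=\tilde v(t/n)\,\delta_{tt'}+o(1).$$

In every other joint cumulant of $\tilde z$ and $e$ with times in $[1,n]$, we may replace $\tilde z_t$ by $\tilde\alpha(t/n)e_t$, with uniform error $o(1)$.

To identify the two functions, take expectations of $n^{-1}\sum_{t=1}^n\tilde z_te_te^{ist/n}$ and $n^{-1}\sum_t\tilde z_t^2e^{ist/n}$. By Parseval's identity and Lemma 6, their limits are the Fourier transforms of $\alpha_A$ and $|\alpha_A|^2+\beta_A^2$. Hence $\tilde\alpha=\alpha_A$ and $\tilde v=\alpha_A^2+\beta_A^2$ almost everywhere.

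The cumulants found are therefore those of the asserted limit at $u=t/n$. They also show that monomials in $(\mathbf e_t,\tilde{\mathbf z}_t)$ at distant times have vanishing covariance. All empirical moments, including those involving $t/n$, thus converge in probability. The limit law has an exponential moment, so it is determined by its moments. ∎

### 4- Small values of the periodogram

**Lemma 8.** The quantity $\langle(\log^-I_n)^2\rangle$ is bounded in probability.

*Proof.* For $1\le L\le\pi n$, let $S_L(\omega)=\frac1{2L}\int_{-L}^LI_n(\omega+s/n)\,ds$. This equals $y^*Ky$ for a positive semidefinite matrix $K$ of trace 1. Parseval's identity gives $\|K\|\le\pi/L$, so $\|K\|_{HS}^2\le\pi/L$.

Put $f_0=\min f$ and $\mu^2=m^*Km$. Then $S_L=x^*Kx+\ell+\mu^2$, where $\mathbb E\,x^*Kx\ge f_0$. The linear form $\ell$ has coefficients of norm at most $2\mu\sqrt{\pi/L}$. If $S_L<f_0/2$, then either $x^*Kx$ is $f_0/4$ below its mean, or $\ell<-f_0/4-\mu^2\le-\sqrt{f_0}\,\mu$. Lemma 2 gives

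$$\mathbb P\big(S_L(\omega)<f_0/2\big)\le CL^{-8}.\tag{5}$$

We use the minimum modulus theorem [15, Chapter I, Theorem 11]. Let $g$ be holomorphic on $|s|\le2eR$ with $g(0)=1$, and let $0<\eta<3e/2$. Then on $|s|\le R$, outside discs whose radii sum to at most $4\eta R$,

$$\log|g|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|s|\le2eR}|g| .$$

Suppose $S_L(\omega)\ge f_0/2$. The entire function $s\mapsto Y_n(\omega+s/n)$ then has squared modulus at least $f_0/2$ at some point of $[-L,L]$. Centre and normalize it there, take $R=2L$, and integrate the resulting exponential tail bound. This gives

$$\int_{-1}^1\big(\log^-I_n(\omega+s/n)\big)^2ds\le CL\,(1+\Lambda_L(\omega))^2,\tag{6}$$

where $\Lambda_L(\omega)=\log^+\max_{|s|\le12L}|Y_n(\omega+s/n)|$.

By (H2) and Hölder's inequality, $\mathbb E\langle|Y_n|^\vartheta\rangle\le C$ for some small $\vartheta>0$. Monotonicity of integral means, applied to the polynomial $Y_n$ and to its reversal, gives

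$$\langle|Y_n(\cdot+i\tau/n)|^\vartheta\rangle\le e^{\vartheta|\tau|}\langle|Y_n|^\vartheta\rangle .$$

The sub-mean-value inequality on unit discs then yields $\mathbb E\langle e^{\vartheta\Lambda_L}\rangle\le Ce^{CL}$. Hence $\mathbb E\langle\Lambda_L^4\rangle\le CL^4$.

Use the scales $L=2^{-j}\pi n\ge1$. The event $\Omega_n=\{S_{\pi n}\ge f_0/2\}$ does not depend on $\omega$, and its probability tends to 1 by (5). On this event, apply (6) at the smallest scale with $S_L(\omega)\ge f_0/2$. By (5), that scale equals $L$ with probability at most $CL^{-8}$. Averaging over $\omega$ and using Cauchy–Schwarz,

$$\mathbb E\big[1_{\Omega_n}\langle(\log^-I_n)^2\rangle\big]\le C\sum_LL\cdot L^2\cdot L^{-4}\le C.\qquad∎$$

## 5 Results

**Theorem.** Assume (H1) and (H2). Let $p\to\infty$ and $p/n\to\kappa\in[0,\infty)$. Let $\rho,\alpha,\beta$ be as in Section 4, so that they depend only on $\kappa$ and satisfy Proposition 5. The following limits hold in probability.

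(a) $\hat\sigma^2\to\rho(\kappa)\,\sigma^2$.

(b) For every $d$ and every bounded continuous $\Psi$,

$$\frac1n\sum_{t=d}^n\Psi(t/n,\mathbf e_t,\mathbf z_t)\to\int_0^1\mathbb E\,\Psi\big(u,\mathbf e_0,\alpha(u)\mathbf e_0+\sigma\beta(u)\mathbf G\big)\,du .$$

(c) If $\kappa=0$, then $n^{-1}\sum_{t=1}^n(z_t-e_t)^2\to0$.

*Proof.* We enclose the minimum between primal and dual test functions, a device familiar from stochastic homogenization [16].

Put $\Delta_n=X_n-b\,\xi_n$. Shifting the summation range by $j$ changes at most $2\min(j,n)$ terms. Lemma 2 therefore gives

$$\sup_\omega\|\Delta_n(\omega)\|_4\le C\sum_j|b_j|\sqrt{\min(j,n)/n}\to0 .$$

Together with (H2), this shows that $Y_n-b\,\xi_n\to0$ in measure, jointly in the sample and $\omega$.

*Lower bound.* Fix $\kappa'>\kappa$ and $\lambda>0$. Put $P=\lceil\kappa'n\rceil$ and $\lambda'=\lambda/\|b\|_\infty^2$. Let $b^K$ be the Taylor polynomial of $b$ of degree $K$. Take $U=c+V$, with $c\in\mathbb C$ and $V\in\mathcal N(\mathbb R\setminus[0,\kappa'])$.

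For large $n$, the trigonometric polynomial $U_n$ has constant term $c$ and no terms of degrees $1,\dots,P+K$. Thus $\langle Ab^K\bar U_n\rangle=\bar c$ for every $A$ admissible of order $P$. Completing the square gives

$$F_P(I_n+\lambda)\ge2\,\mathrm{Re}\,c-\Big\langle\frac{|b^KU_n|^2}{I_n+\lambda}\Big\rangle .$$

The function $(|\cdot|^2+\lambda)^{-1}$ is bounded and uniformly continuous, and $U_n$ has bounded moments. We may therefore replace $I_n$ by $|b|^2W_n$, with error $o_P(1)$. The last average is then at most $\|b^K/b\|_\infty^2\,\langle|U_n|^2/(W_n+\lambda')\rangle$. Apply Lemma 6, let $K\to\infty$, and optimize over $U$. We obtain $F_P(I_n+\lambda)\ge\rho^*-o_P(1)$, where

$$\rho^*=\sup_U\Big\{2\,\mathrm{Re}\,\mathbb EU-\mathbb E\frac{|U|^2}{W+\lambda'}\Big\}.$$

This supremum is the squared norm of the bounded functional $U\mapsto\mathbb EU$ on the space of these $U$, normed as a subspace of $L^2(\mathcal W,d\mathbb P/(W+\lambda'))$. The Riesz representation theorem provides a $\mathcal W$-measurable $A^*$ with

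$$\mathbb E(W+\lambda')|A^*|^2=\rho^*,\qquad\mathbb E\,U\overline{A^*}=\mathbb EU\quad\text{for all these }U.$$

Hence $A^*\in L^2\cap\mathcal L$, its mean is 1, and its spectrum lies in $[0,\kappa']$. By Lemma 4, $1-A^*\in\mathcal H_{\kappa'}$. It follows that $\rho^*\ge\rho(\kappa')$.

There are constants $\epsilon_\lambda$, tending to 0 with $\lambda$, such that

$$\log(1+\lambda/w)\le\epsilon_\lambda\big(1+(\log^-w)^2\big)\quad\text{for all }w>0 .$$

Apply Lemmas 1 and 8, and let $\lambda\to0$. This gives $\hat\sigma^2\ge\rho(\kappa')-o_P(1)$. Since $\rho$ is continuous, we conclude that

$$\hat\sigma^2\ge\rho(\kappa)-o_P(1).\tag{7}$$

*Upper bound.* Fix $\epsilon>0$. Choose $A=1-B$ as in Lemma 7, with $\|A\|_W^2\le\rho(\kappa)+\epsilon$. If $\kappa=0$, take $A=1$. By Pythagoras,

$$\|A-(1-B_\kappa)\|_W^2\le\epsilon.\tag{8}$$

The function $qb$ is outer. By Beurling's theorem, its polynomial multiples are dense in the Hardy space $H^2$. So there are polynomial multiples $R$ of $q$, with constant term 1, for which $\langle|Rb-1|^2\rangle$ is arbitrarily small. For fixed $R$ and large $n$, the product $RA_n$ is admissible of order $p$. Moreover,

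$$RA_nY_n-A_n\xi_n=A_n\xi_n(Rb-1)+A_nR\Delta_n+A_nRM_n .$$

By the moment bounds of Lemma 6 and (H2), the expected mean square of this difference is at most $C_A\langle|Rb-1|^2\rangle+o(1)$. Letting $R$ vary slowly enough with $n$, we keep admissibility and obtain

$$\langle|RA_nY_n-A_n\xi_n|^2\rangle=o_P(1).\tag{9}$$

Lemma 6 now gives

$$\hat\sigma^2\le\langle I_n|RA_n|^2\rangle\le\rho(\kappa)+\epsilon+o_P(1).$$

Together with (7), this proves (a).

*Limit law.* The last display, (7) and (1) imply $\langle I_n|RA_n-\hat A|^2\rangle\le\epsilon+o_P(1)$. By (9) and Parseval's identity,

$$\frac1n\sum_t(z_t-\tilde z_t)^2\le\epsilon+o_P(1).$$

If $\kappa=0$, then $\tilde z_t=e_t$ on $[1,n]$, which proves (c).

For (b) it suffices to treat bounded Lipschitz $\Psi$. Replacing $z$ by $\tilde z$ costs $O(\sqrt\epsilon)+o_P(1)$. Lemma 7 gives the limit for $\tilde z$. By (3) and (8), replacing $\alpha_A,\beta_A$ by $\alpha,\beta$ costs a further $O(\sqrt\epsilon)$. Let $\epsilon\to0$. ∎

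We now specialize to deterministic signals.

**Corollary.** In the theorem, let $x_t=H(T^tv)$. Suppose that $T$ is a bi-Lipschitz bijection of a compact set of finite upper box dimension, that $H$ is Hölder, and that the covariances of $x$ decay exponentially.

(i) If $\kappa=0$, the limit law of the $d$-dimensional delay vectors of $z$ is carried by a set whose box dimension is bounded independently of $d$.

(ii) If $\kappa>0$, that law has a nonzero absolutely continuous part in every $\mathbb R^d$. Moreover, every continuous predictor $\varphi$ satisfies

$$\frac1n\sum_{t=d+1}^n\big(z_t-\varphi(t/n,\mathbf z_{t-1})\big)^2\ge\sigma^2\int_0^1\beta^2-o_P(1).$$

The constant on the right is positive and independent of $d$. It equals $\sigma^2(\kappa+o(\kappa))$ as $\kappa\to0$.

*Proof.* The spectrum $f$ is positive and analytic, so the $a_j$ decay exponentially. Hence $g=\sum_ja_jH\circ T^{-j}$ is Hölder with some exponent $\theta>0$, and $e_t=g(T^tv)$. Every delay map of $g$ has the same exponent, so it multiplies box dimension by at most $1/\theta$. This proves (i).

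For (ii), the set $\{u\in[0,1]:\beta(u)>0\}$ has positive measure by Proposition 5. On this set, the limit in part (b) of the theorem is a convolution with a nondegenerate Gaussian.

Finally, apply part (b) in dimension $d+1$. The last Gaussian coordinate is independent of the arguments of $\varphi$ and of $e$. The limiting squared error is therefore at least $\sigma^2\int_0^1\beta^2$. Truncating the squared error and letting the truncation level grow gives the stated bound. ∎

## 6 Summary and Discussion

The trend is absent from the limit for every $\kappa$, so all the loss of determinism comes from fitting the filter. Passing to subsequences gives a sharp threshold: among orders with $p\to\infty$ and $p=O(n)$, the treated chaotic series remains finite-dimensional if and only if $p=o(n)$.

For the map $x_{t+1}=1-2x_t^2$, the pairs $(z_t,z_{t+1})$ concentrate on the parabola when $p=o(n)$. When $p\sim\kappa n$ with $\kappa$ small and positive, they form a Gaussian cloud around it, of width about $\sigma\sqrt\kappa$. This occurs although the record contains no noise.

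There is no contradiction with [2, 3, 4]. Those results concern a fixed filter, and they do not bound the scale at which the attractor becomes visible. Here the filter changes with $n$.

Polynomial detrending of low degree has no comparable cost. The projection of $x$ on the polynomials of degree $k$ has expected mean square at most $(k+1)\max f/n$. This agrees with the ranking of treatments in [1].

In [1], $p/n=128/1356\approx0.094$. The leading term of Proposition 5(c) then corresponds to noise with about 30% of the amplitude of the innovations. This figure is only indicative, since our results are asymptotic and [1] does not specify its all-poles algorithm.

We have not treated Burg's algorithm or least squares without end padding. We also have no convergence rate in $n$ and no closed form for $\rho,\alpha,\beta$.

## 7 Conclusions

For Yule–Walker detrending, the conflict between stationarity and determinism reported in [1] is governed asymptotically by the single ratio $p/n$. When $p\to\infty$ and this ratio tends to zero, the trend is removed and an observable of the original attractor remains. When the ratio has a positive limit, the treatment adds Gaussian noise at a universal level, and no embedding dimension removes it. The presence of a stochastic component after such a treatment is therefore not evidence that the observed system is stochastic.
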